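\documentclass[11pt,a4paper,oneside,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\dg}{dg}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{On the anti-Ramsey threshold for graphs of every size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kuperwasser located the threshold at which every proper edge-colouring of $G_{n,p}$ has a rainbow copy of $H$, for each fixed graph $H$ of $2$-density at least $19$. We locate it, up to a polylogarithmic factor, for all graphs $H$ of $2$-density at least $19$, with no restriction on their size or their degrees. The answer involves a new parameter, and it can exceed all the familiar lower bounds by a power of $n$. The same parameter extends the random Ramsey and Tur\'an theorems to all graphs on at most $n^{1-\eps}$ vertices.
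\end{abstract}

\maketitle

\section{Introduction}

A subgraph of an edge-coloured graph is \emph{rainbow} if no colour repeats on it. A graph $G$ is \emph{anti-Ramsey} for $H$ if none of its proper edge-colourings avoids rainbow copies of $H$, and it is \emph{$r$-Ramsey} for $H$ if none of its $r$-edge-colourings avoids monochromatic copies of $H$. Two densities govern these properties in random graphs:
\[
m(H) \coloneqq \max_{\emptyset \ne J \subseteq H} \frac{e_J}{v_J}
\qquad\text{and}\qquad
m_2(H) \coloneqq \max_{J \subseteq H,\ v_J \ge 3} \frac{e_J-1}{v_J-2}.
\]
For a fixed graph $H$ with a cycle, $n^{-1/m_2(H)}$ is the threshold for the Ramsey property, by R\"odl and Ruci\'nski~\cite{RR}, and for Tur\'an's theorem, by Conlon and Gowers~\cite{CG} and Schacht~\cite{Sch}. The anti-Ramsey problem goes back to R\"odl and Tuza~\cite{RT}. Its $1$-statement is due to Kohayakawa, Konstadinidis, and Mota~\cite{KKM}. The $0$-statement fails for some sparse graphs, such as $K_4$~\cite{KMPS}, but Kuperwasser~\cite{Kup}, building on~\cite{BHHLM,NPSS}, proved it for all dense ones.

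\begin{thm}[\cite{KKM,Kup}]
\label{thm:fixed}
For each fixed $H$ with $m_2(H) \ge 19$ there are $c_0, c_1>0$ such that, with high probability, $G_{n,p}$ is anti-Ramsey for $H$ if $p \ge c_1 n^{-1/m_2(H)}$ and is not if $p \le c_0 n^{-1/m_2(H)}$.
\end{thm}

What happens when $H$ grows with $n$? For mere containment this question, raised by Kahn and Kalai~\cite{KK}, now has a general answer. Let $p_c(H)$ be the value of $p$ at which $G_{n,p}$ contains $H$ with probability $1/2$. Following the breakthroughs~\cite{FKNP,PP}, it was shown that $p_c(H)$ is within a polylogarithmic~\cite{DKP}, and in fact a logarithmic~\cite{OAI}, factor of the least $p$ at which every subgraph of $H$ has expected count at least $1/2$.

For Ramsey-type properties the known results concern special families. Rainbow Hamilton cycles in bounded colourings are treated in~\cite{AHP,KLS}. Closest to our work, the container lemma of Campos and Cheng~\cite{CC} has been followed by universality and Ramsey theorems for large graphs of bounded degree~\cite{Size,Univ}. Here we ask for the threshold of each individual graph, whatever its degrees. From now on $H = H_n$ is any graph with at most $n$ vertices, at least two edges, and no isolated vertices.

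Three lower bounds for the anti-Ramsey threshold suggest themselves. Two of them are $p_c(H)$ and $n^{-1/m_2(H)}$. The third is $e_H/n$, since $G_{n,p}$ has a proper colouring with about $np$ colours. It turns out that there is one more obstruction.

A \emph{connector} is a graph $T$ with at least two edges, no isolated vertices, and two distinguished vertices called \emph{roots}. Let $H^T$ be the graph on $V(H)$ whose edges are the pairs of roots of the copies of $T$ in $H$, and write $\dg$ for degeneracy. A random set of pairs of density about $(\log n)/\dg(H^T)$ meets every copy of $H^T$ in $K_n$. To spoil all copies of $H$ it is thus enough to spoil the copies of $T$ rooted at these pairs, and one expects to manage this when such copies are much fewer than the edges of $G_{n,p}$. This leads to the definitions
\[
p_2(H) \coloneqq \max_{T} \left( \frac{\dg(H^T)}{n^{v_T-2}} \right)^{1/(e_T-1)}
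\qquad\text{and}\qquad
p_*(H) \coloneqq \max\{p_c(H), p_2(H)\},
\]
where $T$ ranges over all connectors. We always have $p_2(H) \ge n^{-1/m_2(H)}$. Our main result says that the list of obstructions is now complete.

\begin{thm}[anti-Ramsey threshold]
\label{thm:main}
Let $\hat p \coloneqq \max\{p_c(H),\, p_2(H),\, e_H/n\}$. If $m_2(H) \ge 19$, then
\[
\lim_{n \to \infty} \Pr\left(\text{$G_{n,p}$ is anti-Ramsey for $H$}\right) =
\begin{cases}
1, & p \ge \hat p \cdot (\log n)^{130},\\
0, & p \le \hat p \cdot (\log n)^{-7}.
\end{cases}
\]
The $1$-statement holds without the assumption on $m_2(H)$.
\end{thm}

The method also carries the theorems of R\"odl--Ruci\'nski and Conlon--Gowers--Schacht over to large graphs.

\begin{thm}[Ramsey and Tur\'an thresholds]
\label{thm:ramsey}
Fix $\eps \in (0,1)$ and $r \ge 2$. The following hold with high probability.
\begin{enumerate}[label=(\alph*)]
\item If $v_H \le n^{1-\eps}$ and $p \ge n^{\eps} p_*(H)$, then $G_{n,p}$ is $r$-Ramsey for $H$, and each of its subgraphs with at least $\bigl(1-\frac{1}{\chi(H)-1}+\eps\bigr)p\binom n2$ edges contains $H$.
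\item If $p \le p_*(H)(\log n)^{-7}$, then $G_{n,p}$ can be made $H$-free by deleting $o(pn^2)$ edges. If in addition $m_2(H) \ge 19$, or $H$ has a cycle and $r \ge 20$, then $G_{n,p}$ is not $r$-Ramsey for $H$.
\end{enumerate}
\end{thm}

\begin{remark}
One cannot replace $p_2(H)$ by $n^{-1/m_2(H)}$ in either theorem; an example is given at the end of the paper. The powers of $\log n$ are not optimized, and for fixed $H$ Theorem~\ref{thm:fixed} is more precise. We do not determine the anti-Ramsey threshold when $m_2(H)<19$.
\end{remark}

The main new tool is an embedding statement, Proposition~\ref{prop:embed}. It shows that above $p_*(H)$ any greedy embedding of $H$ can be steered around a light family of forbidden subgraphs, however uneven the degrees of $H$ may be.

\section{The proof}

Throughout, $n$ is large, $L \coloneqq \log n$ is the natural logarithm, and $N \coloneqq \binom n2$. An embedding is an injective homomorphism, and we identify subgraphs of $K_n$ with their edge sets. A family $\cG$ of subgraphs of $K_n$ is \emph{$q$-light} if each member has at least two edges and
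\[
\sum_{F \in \cG} q^{e_F} \le qn^2 .
\]
A graph \emph{avoids} $\cG$ if it contains no member of $\cG$. The argument has three parts.
\begin{enumerate}
\item A bad colouring of $G_{n,p}$ is modelled by a dense coloured graph in which every subgraph avoiding some light family is badly coloured.
\item Above $p_*(H)$, a light family cannot stop a greedy embedding of $H$.
\item Below $p_2(H)$, every copy of $H$ passes through one of many small edge-disjoint clusters, which we colour separately.
\end{enumerate}

We record two facts. First, $n^{-2} \le p_2(H) < 1$, and for every $J \subseteq H$ with at least one edge,
\begin{equation}
\label{eq:two}
n^{v_J} p^{e_J} \ge n^2 p \ge 1 \qquad\text{whenever } p \ge p_2(H).
\end{equation}
Indeed, after deleting isolated vertices, $J$ is either a single edge or can be rooted to give a connector with $\dg(H^J) \ge 1$. Second, since $G_{n,p_c(H)}$ contains $H$ with probability $1/2$,
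\begin{equation}
\label{eq:spread}
\text{every graph $F$ has at most } 2n^{v_F} p_c(H)^{e_F} \text{ embeddings into $H$.}
\end{equation}

\subsection{The transference}

A \emph{coloured graph} is a subgraph of $K_n$ whose edges have colours from $[n^2]$. The next statement is a coloured relative of the container lemma of Campos and Cheng~\cite{CC}. We include a proof, which uses the set queries of Campos and Samotij~\cite{CS} and the minimal fragments of Park and Pham~\cite{PP}.

\begin{prop}[Transference]
\label{prop:transfer}
Let $\cB$ be a family of coloured graphs that is closed under taking subgraphs. Let $\gamma>0$, $\delta \in (0,1)$, $q \ge n^{-2}$, and $q\delta^{-3}L^9 \le p \le 1$. Suppose that for every coloured graph $\Gamma$ with at least $\gamma N$ edges and every $q$-light $\cG$, some subgraph of $\Gamma$ avoids $\cG$ and is not in $\cB$. Then, with high probability, every member of $\cB$ whose edges lie in $G_{n,p}$ has at most $(\gamma+3\delta)pN$ edges.
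\end{prop}

Given a down-set $\cD$, we say that $W \in \cD$ \emph{blocks} an element $x$ if $W \cup \{x\} \notin \cD$.

\begin{lemma}
\label{lem:cover}
Let $\cD$ be a nonempty down-set on a set $X$ with $|X| \le n^2$, and let $q \in (0,1]$. There are $W \in \cD$ with $|W| \le qn^2L^6$ and a family $\cG$ of subsets of $X$ of size at least two with $\sum_{F \in \cG} q^{|F|} \le qn^2$, such that every subset of $X$ outside $\cD$ contains a member of $\cG$ or an element blocked by $W$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
View coloured graphs as subsets of $\Omega \coloneqq E(K_n) \times [n^2]$, and put $s \coloneqq qn^2L^6$. Given $I \in \cB$, we maintain a set $C$ with $I \subseteq C \subseteq \Omega$ and a down-set $\cD$ with $I \in \cD \subseteq \cB$, starting from $C = \Omega$ and $\cD = \cB$. Let $\ell(e)$ be the number of elements of $C$ lying over the pair $e$, and give each of them weight $1/\ell(e)$. As long as some $W \in \cD$ with $|W| \le s$ blocks elements of $C$ of total weight at least $\delta N$, take the first such $W$ in a fixed order.
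\begin{itemize}
\item If $W \subseteq I$, delete the elements blocked by $W$ from $C$. None of them is in $I$.
\item If $W \not\subseteq I$, delete $W$ and all its supersets from $\cD$.
\end{itemize}
The process ends because $|C|+|\cD|$ decreases. The quantity $\sum_e \sum_{i=1}^{\ell(e)} 1/i$ starts below $3LN$ and drops by at least $\delta N$ in each step of the first kind. Hence the union $S \subseteq I$ of the sets used in such steps has at most $3sL/\delta$ elements. A queried set lies in $I$ if and only if it lies in $S$, so $S$ determines the whole run. The number of possible final pairs $(C,\cD)$ is therefore at most $\exp(12sL^2/\delta) = \exp(o(\delta^2 pN))$.

Fix a final pair and let $E \coloneqq \{e : \ell(e) > 0\}$. We claim that $|E| \le (\gamma+2\delta)N$. Form a coloured graph $X$ by choosing, independently for each $e \in E$, a uniformly random element of $C$ over $e$. A given $W \in \cD$ with $|W| \le s$ blocks fewer than $\delta N$ elements of $X$ on average, and so it blocks more than $2\delta N$ with probability at most $e^{-\delta N/3}$. There are at most $e^{4sL} = e^{o(\delta N)}$ such sets, so we can fix $X$ for which none of them does. Apply Lemma~\ref{lem:cover} to the restriction of $\cD$ to $X$, and let $\Gamma$ consist of the elements of $X$ not blocked by the resulting set $W$. Every subgraph of $\Gamma$ that avoids $\cG$ lies in $\cD \subseteq \cB$. Thus $e_\Gamma < \gamma N$, which proves the claim.

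By Chernoff's bound, $G_{n,p}$ has more than $(\gamma+3\delta)pN$ edges in $E$ with probability at most $\exp(-\delta^2pN/3)$. Since $\delta^2 pN \to \infty$ and the edges of $I$ lie in the set $E$ of its final pair, a union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Let $\lambda \coloneqq qL^3$ and $R \coloneqq \lceil 4L^2 \rceil$. Starting with $W_0 = \emptyset$, choose $W_i$, for $i = 1,\dots,R$, among the members of $\cD$ containing $W_{i-1}$, with probability proportional to $\lambda^{|W_i|}$. As $\cD$ is a down-set, each element is added in a given round with probability at most $\lambda$. So $W \coloneqq W_R$ has expected size $O(qn^2L^5)$.

For $S \notin \cD$, let $k_i(S)$ be the least size of a set $F \subseteq S$ with $W_i \cup F \notin \cD$. Then $n^2 \ge k_0(S) \ge \dots \ge k_R(S) \ge 1$. If $k_R(S) = 1$, then $S$ contains an element blocked by $W$. Otherwise, since $(1-\frac1{2L})^R \le n^{-2}$, there is a round $i$ in which $k \coloneqq k_i(S)$ and $k' \coloneqq k_{i-1}(S)$ satisfy
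\[
2 \le k \le k' \qquad\text{and}\qquad k'-k \le k'/(2L).
\]
Let $\cA$ be the family of all $A \subseteq X$ with $|A| \le k'$ and $W_{i-1} \cup A \notin \cD$. Choose a minimal $F \subseteq S \setminus W_i$ such that $W_i \cup F$ contains a member of $\cA$, and put $F$ in $\cG$. By minimality, every member of $\cA$ inside $W_i \cup F$ contains $F$. Hence $k \le |F| \le k'$.

We bound the weight of the sets $F$ arising from given $i,k,k'$, conditionally on $W_{i-1}$. Partition $F = F_1 \cup F_2$ with $|F_1| = k-1$, so that $1 \le |F_2| \le k'-k+1$. By the definition of $k$, the set $Z \coloneqq W_i \cup F_1$ is in $\cD$. It is therefore a possible outcome of round $i$, with probability $\lambda^{k-1}$ times that of $W_i$. Given $Z$ and $F_2$, the first member of $\cA$ inside $Z \cup F_2$ contains $F_1$. This leaves at most $2^{k'}$ choices for $F_1$, and $F_1$ determines both $W_i$ and $F$. Summing over $Z$ and $F_2$, the expected weight is at most
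\[
2^{k'} \Bigl(\frac q\lambda\Bigr)^{k-1} \sum_{j=1}^{k'-k+1} \binom{n^2}{j} q^j
\le 2^{k'} L^{-3(k-1)} \cdot 2qn^2 \cdot n^{2(k'-k)}
\le 2qn^2 (2e)^{2k} L^{-3(k-1)}.
\]
The sum of this over $i \le R$, $k \ge 2$, and $k \le k' \le 2k$ is $O(qn^2/L)$. By Markov's inequality some outcome satisfies both required bounds.
\end{proof}

\subsection{The embedding}

Suppose that $V(H)$ is ordered. A family of injective maps from initial segments of $V(H)$ to $[n]$ is \emph{$K$-rich} if it contains the empty map, and each member that is not defined on all of $V(H)$ has at least $n/K$ extensions to the next vertex within the family.

\begin{prop}[Greedy embedding]
\label{prop:embed}
Let $1 \le h \le L$, $K \ge 1$, and $n^{1/h}(KL^3)^{36} p_*(H) \le q \le 1$. There is an ordering of $V(H)$ such that
\begin{enumerate}[label=(\alph*)]
\item every vertex has at most $20h^2$ earlier neighbours, and
\item for every $q$-light $\cG$, every $K$-rich family contains a map $\varphi \colon V(H) \to [n]$ for which $\varphi(H)$ avoids $\cG$.
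\end{enumerate}
\end{prop}

In this subsection we write
\[
\rho \coloneqq n^{1/h}p_*(H), \qquad D \coloneqq 20h^2, \qquad \Lambda \coloneqq KL^3, \qquad \mu(J) \coloneqq n^{v_J-2}\rho^{e_J-1}.
\]
Then $\rho \le 1$, every connector $T$ has $\dg(H^T) \le \mu(T)$, and $\mu(J) \ge 1$ for every $J \subseteq H$ with an edge. A graph is \emph{small} if it has between $2$ and $L$ edges and no isolated vertices. There are at most $(2t)^{2t}$ graphs with $t$ edges and no isolated vertices on vertex sets of the form $[v]$.

We need two lemmas. The first combines a degeneracy ordering with closures in the style of Shelah and Spencer~\cite{SS}.

\begin{lemma}
\label{lem:layers}
There is a partition of $V(H)$ into layers $V_1, V_2, \dots$ such that, writing $U_i \coloneqq V_1 \cup \dots \cup V_i$, for all $u \in V_i$ and $Z \subseteq V_i$:
\begin{enumerate}[label=(\alph*)]
\item $u$ has at most $D$ neighbours in $H[U_i]$;
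\item $u$ has at most $L^{5e_T}\mu(T)$ neighbours in $H^T[U_i]$, for every small connector $T$;
\item $\mu(H[U_{i-1} \cup Z]) \ge \mu(H[U_{i-1}])$.
\end{enumerate}
\end{lemma}

\begin{lemma}
\label{lem:count}
Let $T$ be small and let $Y \subseteq V(T)$ satisfy $\mu(T[Z]) \ge \mu(T[Y])$ for all $Z \supseteq Y$. Then each map $Y \to V(H)$ extends to at most $L^{7e_T}\mu(T)/\mu(T[Y])$ embeddings of $T$ into $H$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:embed}]
Order $V(H)$ layer by layer, which gives (a). We will build $\varphi$ at random inside the given rich family, excluding some positions at every step.

\smallskip
\emph{Patterns.} List the vertices of a small subgraph of $H$ in increasing order as $f(1), \dots, f(v)$. This gives a graph $T$ on $[v]$, and the layers split $[v]$ into intervals. We call $T$, together with these intervals, a \emph{pattern}, and $f$ an \emph{occurrence} of it; an occurrence always carries its pattern. We write $t = e_T$ and $\mu(Y) = \mu(T[Y])$. For each $t$, the number of pairs $(T,b)$ with $b \in [v]$ is at most $(2t)^{2t}\cdot 4^t \cdot 2t \le L^{3t}$.

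Draw an arc $i \to j$ whenever $ij \in E(T)$ and the interval of $j$ is not later than that of $i$. A \emph{sink} is a vertex with no outgoing arc, and a set is \emph{closed} if no arc leaves it. We claim that
\begin{equation}
\label{eq:closed}
\mu(Z) \ge \mu(Y) \qquad\text{whenever $Y$ is closed and $Y \subseteq Z \subseteq [v]$.}
\end{equation}
To see this, take an occurrence $f$ and let $Z_i \coloneqq f(Z \setminus Y) \cap V_i$. As $Y$ is closed, each edge of $T[Z]$ outside $T[Y]$ is mapped, for some $i$, to an edge of $H[U_{i-1} \cup Z_i]$ outside $H[U_{i-1}]$. Multiplying the inequalities of Lemma~\ref{lem:layers}(c) for the sets $Z_i$ gives~\eqref{eq:closed}. In particular, Lemma~\ref{lem:count} applies to closed sets.

Let $a+1$ be the first vertex of $T$ that is not a sink; for an occurrence $f$ we write $a(f)$ for $a$. For a non-sink $b$, let $Y_b$ be the set of vertices reachable from $b$, including $b$, and let $A_b \coloneqq Y_b \cap [a]$. By Lemma~\ref{lem:layers}(a),
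\begin{equation}
\label{eq:reach}
\text{given $f(b)$, there are at most $D^{2t}$ possibilities for $f|_{Y_b}$.}
\end{equation}

\smallskip
\emph{Weights.} For $x \in [n]^v$, let $g_T(x) = 1$ if $x$ is injective and maps $T$ onto a member of $\cG$, and let $g_T(x) = 0$ otherwise. If $x$ is defined only on a subset of $[v]$, let $g_T(x)$ be the average over all its extensions to $[n]^v$. At most $n^2q^{1-t}$ members of $\cG$ have $t$ edges, so
\[
g_T(\emptyset) \le v!\, n^{2-v}q^{1-t} \le \Lambda^t (\rho/q)^{t-1}/\mu(T) \le \Lambda^{-17t}/\mu(T).
\]
For a non-sink $b$, call $x \in [n]^{A_b}$ \emph{bad} for $(T,b)$ if $g_T(x) > \Lambda^{-9t}\mu(Y_b)/\mu(T)$. By Markov's inequality,
\begin{equation}
\label{eq:bad}
\text{the proportion of bad tuples is at most } \Lambda^{-8t}/\mu(Y_b) \le \Lambda^{-8t}.
\end{equation}
For an occurrence $f$ of $T$ and $a(f) \le j \le v$, put
\[
X_j(f) \coloneqq \Lambda^{v-j} g_T\bigl(\varphi \circ f|_{[j]}\bigr),
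\]
a value that is known once $f(1),\dots,f(j)$ are embedded. Let $\cF_j(u)$ be the set of occurrences, of all patterns, with $a(f) < j$ and $f(j) = u$, and let $\cF(u) \coloneqq \bigcup_j \cF_j(u)$.

\smallskip
\emph{The process.} When it is the turn of $u$, we exclude a position $y \in [n]$ in three cases.
\begin{enumerate}[label=(R\arabic*)]
\item For some $(T,b)$, either $|A_b| = 1$ and $y$ is bad, or $|A_b| = 2$ and $(y,y')$ is bad for more than $\Lambda^{-4t}n/\mu(Y_b)$ values of $y'$.
\item For some $(T,b)$ with $A_b = \{i,j\}$, $i<j$, and some occurrence $f$ of $T$ with $f(j) = u$, the pair $(\varphi(f(i)),y)$ is bad.
\item For some $j$, setting $\varphi(u) = y$ would give
\[
\sum_{f \in \cF_j(u)} X_j(f) > \frac{8}{L^2} \sum_{f \in \cF_j(u)} X_{j-1}(f).
\]
\end{enumerate}
By~\eqref{eq:bad}, each $(T,b)$ excludes at most $\Lambda^{-4t}n$ positions through (R1). In (R2), the graph $T[Y_b]$ is connected and has at least three vertices, so with roots $i,j$ it is a small connector. By Lemma~\ref{lem:layers}(b) there are at most $L^{5t}\mu(Y_b)$ candidates for $f(i)$. Their images were not excluded by (R1), so $(T,b)$ excludes at most $L^{5t}\Lambda^{-4t}n$ positions. Together the two rules exclude at most $\sum_{t \ge 2} 2L^{8t}\Lambda^{-4t} n \le n/(4K)$ positions.

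In (R3), the average of $X_j(f)$ over $y \in [n]$ is $X_{j-1}(f)/\Lambda$. So each of the at most $2L$ values of $j$ excludes at most $n/(8KL)$ positions. Whatever has happened before, at least $n/(2K)$ extensions within the rich family remain, and we choose one uniformly. The process therefore always finishes, and any $j$ given vertices land in $j$ given positions with probability at most $(2K/n)^j$.

\smallskip
\emph{Large members of $\cG$.} By~\eqref{eq:spread}, a given $F \in \cG$ lies in $\varphi(H)$ with probability at most $2(2K)^{2e_F}p_c(H)^{e_F} \le (q/e^3)^{e_F}$. The sum of this over the members with more than $L$ edges is at most $qn^2e^{-3L} = o(1)$.

It remains to avoid the small members. Let
\[
\Psi_j(u) \coloneqq \sum_{f \in \cF(u)} X_j(f),
\]
where undefined terms are omitted. If an occurrence $f$ on $v$ vertices is mapped onto a member of $\cG$, then $\Psi_v(f(v)) \ge X_v(f) = 1$. So it suffices to show that, with high probability, $\Psi_j(u) \le 1/2$ for all $j$ and $u$.

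\smallskip
\emph{The initial sinks.} We first show that, with high probability, no tuple $\varphi \circ f|_{A_b}$ is bad. For $|A_b| \le 2$ this follows from~\eqref{eq:bad}, (R1), and (R2). If $|A_b| \ge 3$, then $\mu(Y_b) \ge \mu(A_b) \ge n$ by~\eqref{eq:closed}, because a set of sinks is closed and spans no edge. By~\eqref{eq:reach} there are at most $nD^{2t}$ tuples $f|_{A_b}$. By~\eqref{eq:bad}, the total probability of failure is at most $\sum_{t \ge 2} L^{3t}(2KD)^{2t}\Lambda^{-8t} = o(1)$.

Suppose that no such tuple is bad. We claim that for every pattern $T$, every $b > a$, and every $u \in V(H)$,
\begin{equation}
\label{eq:start}
\sum_{f \colon f(b) = u} g_T\bigl(\varphi \circ f|_{[a]}\bigr) \le D^{2t}L^{7t}\Lambda^{-9t},
\end{equation}
where $f$ runs over the occurrences of $T$.

Assume first that $b$ is not a sink, and fix one of the at most $D^{2t}$ possibilities for $f|_{Y_b}$. Let $k \coloneqq a - |A_b|$. The set $Y \coloneqq Y_b \cup [a]$ is closed, and its $k$ vertices outside $Y_b$ are isolated in $T[Y]$, so $\mu(Y) = n^k\mu(Y_b)$. As $\varphi$ is injective, different choices of $f$ on these $k$ vertices give different tuples in $[n]^k$. The sum of $g_T(\varphi \circ f|_{[a]})$ over these choices is therefore at most
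\[
n^k g_T\bigl(\varphi \circ f|_{A_b}\bigr) \le \Lambda^{-9t}\mu(Y)/\mu(T).
\]
By Lemma~\ref{lem:count}, each choice extends to at most $L^{7t}\mu(T)/\mu(Y)$ occurrences, and~\eqref{eq:start} follows.

Now let $b$ be a sink and put $z \coloneqq a+1 < b$. A sink reachable from $z$ lies in an earlier interval than $z$, so $b \notin Y_z$. Repeat the argument with $Y_z$ and $A_z$ in place of $Y_b$ and $A_b$, applying Lemma~\ref{lem:count} to the closed set $Y_z \cup [a] \cup \{b\}$. We lose a factor of $n$ in choosing $f(z)$. We regain it because the additional isolated vertex $b$, whose image is prescribed, multiplies $\mu$ by $n$. This proves~\eqref{eq:start}. Summing over $(T,b)$ gives
\begin{equation}
\label{eq:quarter}
\sum_{f \in \cF(u)} X_{a(f)}(f) \le \sum_{t \ge 2} L^{3t}\Lambda^{2t} \cdot D^{2t}L^{7t}\Lambda^{-9t} \le \frac14 .
\end{equation}

\smallskip
\emph{The remaining vertices.} We induct on $j$, in the spirit of Kim and Vu~\cite{KV}. For given $u$ and $j \ge 1$, and each $w \in V(H)$, let
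\[
\xi_w \coloneqq \sum_{f \in \cF(u) \cap \cF_j(w)} X_j(f), \qquad \zeta_w \coloneqq \min\{1, L^2\xi_w/4\},
\]
and let $\Ex_w$ denote expectation given the images of the vertices before $w$. Since $e^x \le 1+2x$ on $[0,1]$, the variable $\exp\bigl(\sum_w (\zeta_w - 2\Ex_w\zeta_w)\bigr)$ has mean at most $1$. By Markov's inequality and a union bound, with high probability
\begin{equation}
\label{eq:mart}
\sum_w \zeta_w \le 2\sum_w \Ex_w\zeta_w + 2L \qquad\text{for all $u$ and all $j \le 2L$.}
\end{equation}

Assume~\eqref{eq:quarter} and~\eqref{eq:mart}. Then $\Psi_0 \le 1/4$ at every vertex. Suppose that $\Psi_{j-1} \le 1/2$ at every vertex. Rule (R3) gives $\xi_w \le 8\Psi_{j-1}(w)/L^2 \le 4/L^2$, so that $\zeta_w = L^2\xi_w/4$. Moreover,
\[
\sum_w \Ex_w \xi_w \le \frac{2K}{\Lambda}\Psi_{j-1}(u) \le L^{-3},
\]
and thus $\sum_w \Ex_w\zeta_w \le 1$. Now~\eqref{eq:mart} yields $\sum_w \xi_w \le 4(2+2L)/L^2 \le 1/4$. This accounts for the terms of $\Psi_j(u)$ with $a(f) < j$, while~\eqref{eq:quarter} bounds those with $a(f) = j$. Hence $\Psi_j(u) \le 1/2$, as required.
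\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:layers}]
We peel off the layers from last to first. Let $U \ne \emptyset$ be the set of remaining vertices, and let $S$ consist of those that violate the bound in (a) or (b) with $U$ in place of $U_i$. As $p_*(H) \le n^{-1/h}$, inequality~\eqref{eq:two} gives $m(H) \le h$. Also, $H^T[U]$ has average degree at most $2\mu(T)$, and up to isomorphism there are at most $L^{3t}$ small connectors with $t$ edges. Therefore
\[
\frac{|S|}{|U|} \le \frac{2h}{D} + \sum_{t \ge 2} 2L^{-2t} \le \frac{1}{5h}.
\]
Choose $U'$ with $S \subseteq U' \subseteq U$ that minimizes $\mu(H[U'])$, and let $e'$ be the number of edges it spans. Comparing with $S$ and using~\eqref{eq:two},
\[
n^{|S|} \ge n^{|U'|}\rho^{e'} = n^{e'/h} \cdot n^{|U'|}p_*(H)^{e'} \ge n^{e'/h}.
\]
By minimality no vertex of $U' \setminus S$ is isolated in $H[U']$, so $|U'| \le (1+2h)|S| < |U|$. Take $U \setminus U'$ as a layer. It satisfies (a) and (b) as it misses $S$, and (c) by the choice of $U'$. Continue with $U'$.
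\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Since $G_{n,\rho}$ contains $H$ with probability at least $1/2$, it is enough to show that with high probability all the stated bounds hold with $G_{n,\rho}$ in place of $H$. We use high moments, as in~\cite{JOR}. Fix $T$, $Y$, and a map $Y \to [n]$, and let $M$ count its extensions. Put $v \coloneqq v_T$ and $k \coloneqq \lceil 3L^2 \rceil$.

To bound $\Ex M^k$, choose $k$ extensions one after another. For the current one, let $Z \supseteq Y$ be the set of vertices sent to the image of $Y$ or of an earlier extension. Given $Z$, there are at most $(kv)^v n^{v-|Z|}$ choices, and all edges outside $T[Z]$ are new. Each extension thus contributes a factor of at most
\[
\sum_{Z \supseteq Y} (kv)^v \frac{\mu(T)}{\mu(T[Z])} \le (2kv)^v\frac{\mu(T)}{\mu(T[Y])} \le \frac{L^{7e_T}}{e}\cdot\frac{\mu(T)}{\mu(T[Y])}.
\]
So the desired bound fails with probability at most $e^{-k}$. There are only $\exp(2L^2+O(L\log L))$ choices of $T$, $Y$, and the map.
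\end{proof}

\subsection{The obstruction}

We now make the argument that motivated $p_2(H)$ precise. In this subsection $T$ is a connector attaining the maximum in the definition of $p_2 = p_2(H)$. We write $d \coloneqq \dg(H^T)$ and define $m$ by $p_2 = n^{-1/m}$. Then $m \ge m_2(H)$ and, because $d<n$,
\begin{equation}
\label{eq:T}
n^{v_T}p_2^{e_T} = dn^2p_2 \le n^3 \qquad\text{and}\qquad e_T > m(v_T-3).
\end{equation}

\begin{prop}[Clusters]
\label{prop:clusters}
Suppose that $p_c(H)/L \le p \le p_2L^{-7}$.
\begin{enumerate}[label=(\alph*)]
\item With high probability, $G_{n,p}$ has edge-disjoint subgraphs $F_1, F_2, \dots$ with $m(F_i) \le m$ and $\sum_i e_{F_i} \le pn^2/L$, such that every copy of $H$ in $G_{n,p}$ contains a copy of $T$ lying in a single $F_i$.
\item If $H$ has a cycle, then so does $T$. If moreover $m \ge 19$, then $v_T \ge 4$.
\end{enumerate}
\end{prop}

\begin{proof}
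Write $t \coloneqq e_T$. Since $p_c(H) \le L^{-6}$, applying~\eqref{eq:spread} to the subgraphs of $H$ gives $\dg(H) \le 2L$. In particular, $d \le 2L$ if the roots of $T$ are adjacent.

(a) If $t > L$, then the expected number of copies of $T$ is at most $n^3L^{-7t} = o(1)$, and there is nothing to prove. So let $t \le L$. Let $B$ be an independent copy of $G_{n,\beta}$, where $\beta \coloneqq \min\{1,4L/d\}$. Some subgraph of $H^T$ has $w \ge 2$ vertices and at least $dw/2$ edges. Hence $B$ shares an edge with every copy of $H^T$ in $K_n$, except with probability at most $n^we^{-2Lw} = o(1)$.

Call a copy of $T$ in $G_{n,p}$ \emph{marked} if its roots form an edge of $B$. With high probability every copy of $H$ contains a marked copy of $T$. Let the \emph{clusters} $F_i$ be the parts of the finest partition of the edges of marked copies in which each marked copy lies in one part. The expected number of these edges is at most $t\beta n^{v_T}p^t \le t\beta d\, pn^2L^{-7} \le 4pn^2/L^5$, which gives the bound on $\sum_i e_{F_i}$.

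A graph with $k$ edges and fewer than $k/m$ vertices has expected count at most $L^{-7k}$. As $\sum_{k=1}^{\lfloor L \rfloor} (2k)^{2k}L^{-7k} = o(1)$, with high probability every $F \subseteq G_{n,p}$ with at most $L$ edges has $m(F) \le m$. It remains to show that no cluster has more than $L$ edges.

In such a cluster we could start from one marked copy and repeatedly add a marked copy that has both an old and a new edge, stopping when the union first has more than $L$ edges. A \emph{configuration} records the current union and the set of root pairs used. If it has $k$ edges and $k'$ root pairs, then it is present with probability $p^k\beta^{k'}$.

Consider a step that adds $j \ge 1$ edges and $i \le 2j$ vertices. Let $\beta' = \beta$ if its root pair is new and $\beta' = 1$ otherwise. We claim that
\begin{equation}
\label{eq:step}
\beta' n^ip_2^j \le 4L.
\end{equation}
Let $J \subseteq T$ consist of the old vertices and old edges. By~\eqref{eq:two} and~\eqref{eq:T},
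\[
n^ip_2^j = \frac{dn^2p_2}{n^{v_J}p_2^{e_J}} \le d.
\]
This settles~\eqref{eq:step} if the root pair is new or the roots are adjacent in $T$. Otherwise $J$ contains both roots, and they are not adjacent. If one of them is isolated in $J$, then~\eqref{eq:two} gives $n^{v_J}p_2^{e_J} \ge n^3p_2$. If neither is, then deleting the isolated vertices of $J$ leaves a connector $T'$ with $H^{T'} \supseteq H^T$, and the definition of $p_2$ gives $n^{v_J}p_2^{e_J} \ge dn^2p_2$. In both cases $n^ip_2^j \le 1$, proving~\eqref{eq:step}.

All our configurations have at most $4L$ vertices. So, for given $i$ and $j$, one step leads to at most $n^i(4L)^{2j+2}$ configurations. By~\eqref{eq:step}, the steps that add $j$ edges multiply the total probability by at most $(2j+1)(4L)^{2j+3}L^{-7j} \le L^{-j}$. The first copy contributes at most $n^3L^{-t}$. Summing over the final number $k$ of edges and over its at most $2^k$ compositions, a cluster with more than $L$ edges exists with probability at most $\sum_{k > L} n^3(2/L)^k = o(1)$.

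(b) As $H$ has a cycle, $p_2 > 1/n$ and $Lp \ge p_c(H) \ge 1/(2n)$. The graph $G_{n,L^3p}$ contains $H$ with probability at least $1/2$, so Chernoff's bound gives $\Delta \coloneqq \Delta(H) \le 2L^3np$. If $T$ were a disconnected forest, then $v_T \ge t+2$ would give $p_2 \le 1/n$. Suppose that $T$ is a tree. In a degeneracy ordering of $H$, a path from a vertex to an earlier one has a backward step, and hence $d \le t\dg(H)\Delta^{t-1}$. Since $v_T-2 = t-1$, this gives $p_2 \le 4L\Delta/n \le 8L^4p < p_2$, a contradiction. So $T$ has a cycle. Finally, if $T$ is a triangle, then $p_2^2 \le 2L/n$ and so $m<19$.
\end{proof}

To colour the clusters we use Kuperwasser's decomposition~\cite[Proposition~2.1]{Kup}, which states the following. Let $F$ be a graph and $k = \lfloor m(F) \rfloor$. There are edge-disjoint forests $P_i \subseteq F$, for $k < i \le \lfloor 2m(F) \rfloor$, such that $\Delta(P_i) \le \lceil i/(i-m(F)) \rceil$ and $F \setminus \bigcup_{i>j}P_i$ is $j$-degenerate for all $k \le j \le \lfloor 2m(F) \rfloor$. The colouring below is also his. We need a stronger conclusion from it, because $T$ may have $2$-density below $m$.

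\begin{lemma}
\label{lem:colour}
Every graph $F$ has a proper edge-colouring in which each rainbow subgraph on $v \ge 4$ vertices has at most $\max\{m(F),19\}\cdot(v-3)$ edges.
\end{lemma}

\begin{proof}
Adding a disjoint $K_{39}$, we may assume that $m(F) = k+\theta$ with an integer $k \ge 19$ and $\theta \in [0,1)$. Colour each $P_i$ properly with $\Delta(P_i)$ colours of its own, and give every other edge a private colour. The number $c$ of colours on the forests with $i \ge k+2$ is at most $2k+(k+1)\sum_{j=1}^k 1/j$. For $k \ge 19$ we have $6+\sum_{j=1}^k 1/j \le k/2+4/(k+1)$, and therefore
\begin{equation}
\label{eq:c}
c+4k+2 \le \binom{k+1}{2}.
\end{equation}
Let $J$ be a rainbow subgraph on $v \ge 4$ vertices. If $v \le k$, then $e_J \le \binom v2 \le k(v-3)$. Otherwise, the degeneracy bounds for $j = k+1$ and $j = k$ give
\[
e_J \le (k+1)v-\binom{k+2}{2}+c
\qquad\text{and}\qquad
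e_J \le kv-\binom{k+1}{2}+c+\frac{k+1}{1-\theta}+1.
\]
Averaging these with weights $\theta$ and $1-\theta$ and using~\eqref{eq:c},
\[
e_J \le (k+\theta)v-\binom{k+1}{2}+c+(1-\theta)(k+2) \le (k+\theta)(v-3). \qedhere
\]
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:ramsey} and~\ref{thm:main}}

For each $1$-statement, what is left is to find a rich family of embeddings in a dense coloured graph.

\begin{proof}[Proof of Theorem~\ref{thm:ramsey}]
(a) Set $h \coloneqq 4/\eps$, $K \coloneqq n^{\eps/100}$, and $q \coloneqq n^{3\eps/4}p_*(H)$, and order $V(H)$ by Proposition~\ref{prop:embed}. With $D \coloneqq \lfloor 20h^2 \rfloor$ we have $\chi \coloneqq \chi(H) \le D+1$. Let $\ell \coloneqq \lceil 100(D+1)/\eps \rceil$, and let $Q$ be the complete $\chi$-partite graph with parts of size $\ell$. We claim that if $\Gamma \subseteq K_n$ admits $\Omega(n^{\chi\ell})$ embeddings of $Q$, then for every $q$-light $\cG$ it contains a copy of $H$ that avoids $\cG$.

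We use dependent random choice, in the manner of Kostochka and Sudakov~\cite{KS}. For an embedding of $Q$ with parts $S_1,\dots,S_\chi$, let $A_i$ be the common neighbourhood of $\bigcup_{j \ne i}S_j$. Say that the embedding \emph{fails} if, for some $i$, a set $Y \subseteq \bigcup_{j \ne i}A_j$ with $|Y| \le D$ has fewer than $2n/K$ common neighbours in $A_i$. These common neighbours include $S_i$, and they are determined by $Y$ and the other parts. So at most
\[
\chi (n+1)^D n^{(\chi-1)\ell}(2n/K)^\ell = o(n^{\chi\ell})
\]
embeddings fail. Take one that does not, and fix a proper vertex colouring of $H$ with $\chi$ colours. Since $v_H \le n/K$, the embeddings of initial segments of $H$ into $\Gamma$ that send the $i$th colour class into $A_i$ form a $K$-rich family. Proposition~\ref{prop:embed} now gives the claim.

For the Tur\'an statement, let $\cB$ consist of the $H$-free coloured graphs, and take $\gamma = 1-\frac1{\chi-1}+\frac\eps2$ and $\delta = \eps/7$. The hypothesis of Proposition~\ref{prop:transfer} follows from the claim and the supersaturation theorem of Erd\H{o}s and Simonovits~\cite{ES}.

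For the Ramsey statement, let $\cB$ consist of the graphs coloured from $[r]$ with no monochromatic $H$. Let $R$ be the $r$-colour Ramsey number of $K_{\chi\ell}$, and take $\delta = 1/(4R)$ and $\gamma = 1-4\delta$. Let $\Gamma$ have at least $\gamma N$ edges. An edge with a colour outside $[r]$ avoids $\cG$ and is not in $\cB$, so assume that there is none. By supersaturation $\Gamma$ has $\Omega(n^R)$ copies of $K_R$. Thus one colour class admits $\Omega(n^{\chi\ell})$ embeddings of $Q$, and the claim applies to it. By Proposition~\ref{prop:transfer}, with high probability the members of $\cB$ inside $G_{n,p}$ have at most $(1-\delta)pN$ edges, which is fewer than $G_{n,p}$ has.

(b) If $p \le p_c(H)/L$, then $G_{n,p}$ is $H$-free with probability at least $2^{-1/\lfloor L\rfloor} = 1-o(1)$, because a union of $\lfloor L \rfloor$ independent copies of it is $H$-free with probability at least $1/2$. Otherwise $p_*(H) = p_2(H)$ and Proposition~\ref{prop:clusters} applies. Deleting the clusters destroys every copy of $H$.

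For the colouring, it suffices to avoid a monochromatic $T$ in each cluster. If $m<19$, then we are in the case $r \ge 20$. Each cluster is a union of $20$ forests by the theorem of Nash-Williams~\cite{NW}, while $T$ has a cycle. If $m \ge 19$, orient the cluster with out-degrees at most $\lceil m \rceil$ by Hakimi's theorem~\cite{Hak}, and split the out-edges of each vertex as evenly as possible between two colours. A monochromatic subgraph on $v$ vertices then has at most $(m/2+1)v$ edges. On the other hand, $v_T \ge 4$, so~\eqref{eq:T} gives $e_T>19$ and hence $v_T \ge 7$. Then $e_T > 4mv_T/7 \ge (m/2+1)v_T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the $1$-statement, set $q \coloneqq \hat pL^{109}$, $\delta \coloneqq L^{-4}$, and $\gamma \coloneqq 1-4\delta$, and let $\cB$ consist of the properly coloured graphs with no rainbow $H$. With high probability $G_{n,p}$ has more than $(1-\delta)pN$ edges, so it suffices to check the hypothesis of Proposition~\ref{prop:transfer}. Suppose to the contrary that $e_\Gamma \ge \gamma N$, that $\cG$ is $q$-light, and that all subgraphs of $\Gamma$ avoiding $\cG$ are in $\cB$.

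Every monochromatic path with two edges in $\Gamma$ must then be a member of $\cG$, so there are at most $n^2/q$ such paths. Delete the at most $2n^2/L^4$ edges that lie in more than $L^4/q$ of them. Now each colour appears at most $2L^4/q$ times at each vertex, and at most $4n^2/L^4$ pairs are non-edges. Delete the at most $8n/L$ vertices with more than $n/L^3$ non-neighbours, and call the result $\Gamma'$.

Order $V(H)$ by Proposition~\ref{prop:embed} with $h = L$ and $K = 2$. Consider the embeddings of initial segments of $H$ into $\Gamma'$ under which vertex-disjoint edges have different colours. As in the usual greedy argument (see~\cite{GH}), we extend such an embedding so that the new edges avoid all colours used so far. Since $v_H \le 2e_H \le 2qnL^{-109}$, this rules out at most
\[
\frac{8n}{L}+v_H+20L^2\left(\frac{n}{L^3}+e_H\cdot\frac{2L^4}{q}\right) = o(n)
\]
positions. The family is therefore $2$-rich, and it yields a copy of $H$ that avoids $\cG$. This copy has no monochromatic path with two edges, so it is rainbow. But it also belongs to $\cB$, a contradiction.

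We turn to the $0$-statement. If $\hat p = e_H/n$, then $e_H \ge n^{18/19}$. With high probability $G_{n,p}$ has maximum degree at most $2e_H/L^7$, and Vizing's theorem gives a proper colouring with fewer than $e_H$ colours. If $p \le p_c(H)/L$, then with high probability there is no copy of $H$, as we saw above. In the remaining case $\hat p = p_2(H)$, and Proposition~\ref{prop:clusters} applies with $m \ge m_2(H) \ge 19$. Colour the clusters by Lemma~\ref{lem:colour} using disjoint palettes, and give each other edge a private colour. This colouring is proper. As $v_T \ge 4$ and $e_T > m(v_T-3)$, no cluster has a rainbow copy of $T$, and so no copy of $H$ is rainbow.
\end{proof}

\begin{remark}
We finish with the promised example. Let $T$ be $K_{39}$ with one edge removed, rooted at the ends of that edge. Take $s = \lfloor n^{1/4} \rfloor$ branch vertices, and form $H$ by attaching a copy of $T$ to each pair of them, the copies being otherwise disjoint. Then $H^T \supseteq K_s$, so
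\[
p_2(H) \ge n^{-36.75/739+o(1)}, \qquad\text{where } 36.75/739 < 1/20.
\]
The three familiar bounds are all at most $n^{-1/20+o(1)}$. This is clear for $e_H/n$. Next, $y \ge 1$ inner vertices of a copy of $T$ span at most $20y$ edges together with both roots, at most $20y-19$ together with one root, and, if $y \ge 2$, at most $20y-39$ on their own. It follows that $m_2(H) \le 20$, while $m_2(H) \ge m_2(K_{38}) > 19$.

The same counts show that a graph $F$ without isolated vertices has at most $O(1)^{e_F}n^{v_F-e_F/20}$ embeddings into $H$. Indeed, once the vertices going to branch vertices are placed, a component of the rest has $O(1)$ placements if it is adjacent to two of them, and $O(s^2) = O(n^{19/20})$ placements otherwise. A uniformly random copy of $H$ in $K_n$ thus contains any $j$ given edges with probability at most $O(n^{-1/20})^j$. The theorem of Frankston, Kahn, Narayanan, and Park~\cite{FKNP} then gives $p_c(H) = O(n^{-1/20}\log n)$.
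\end{remark}

\end{document}
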